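\documentclass[a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\miss}{\mathrm{miss}}

\title{Sparser Pairwise Additive Spanners from Grouped Hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pairwise $+\beta$ spanner is a subgraph that preserves the distances of $p$ given pairs of nodes up to additive error $\beta$. We give polynomially better size bounds for $\beta=2$ and $\beta=4$ in $n$-node undirected unweighted graphs.
\begin{itemize}
\item There is always a pairwise $+2$ spanner with $\Ot(n+n^{15/17}p^{7/17})$ edges. This improves on the bounds of Chen, Chen, Tan, and Yang (2026) and of Green-Maimon and Parter (2026) throughout the range $n^{11/13}<p<n^{3/2}$.
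\item There is always a pairwise $+4$ spanner with $\Ot(n+n^{35/37}p^{12/37})$ edges. This is the best known bound for $n^{15/16}<p<n^{7/5}$. For $p\ge n^{7/6}$, it is the first polynomial improvement on the bound of Kavitha (2015).
\end{itemize}
Both proofs use a further result: every graph has a set of $\Ot(n+n^2/L^2)$ edges that contains all but $L$ edges of some shortest path between every two nodes.
\end{abstract}

\section{Introduction}

This paper is about \emph{pairwise spanners}, which sparsify a graph while nearly preserving the distances that a user has asked for. They were introduced by Cygan, Grandoni, and Kavitha \cite{CGK13}, and they interpolate between distance preservers \cite{CE06} and all-pairs additive spanners \cite{ACIM99}. All graphs here are simple, undirected, and unweighted. We identify a spanning subgraph with its edge set, and $\Ot$ hides factors polylogarithmic in $n$.

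\begin{definition}[Pairwise Spanners]
Let $G=(V,E)$ be a graph and let $P\subseteq V\times V$ be a set of \textbf{demands}. A \textbf{pairwise $+\beta$ spanner} is a set $H\subseteq E$ with $\dist_H(u,v)\le\dist_G(u,v)+\beta$ for all $(u,v)\in P$. When $\beta=0$, it is called a \textbf{distance preserver}.
\end{definition}

\begin{definition}[Missing Edges]
For $H\subseteq E$, an edge outside $H$ is \textbf{missing}. We write $\miss_H(u,v)$ for the least number of missing edges on a shortest $u$--$v$ path of $G$.
\end{definition}

The main question is how many edges are needed, as a function of $n=|V|$ and $p=|P|$. Table~\ref{tab:prior} lists the upper bounds. Two error values have received particular attention.
\begin{itemize}
\item For error $+2$, Kavitha and Varma \cite{KV15} proved the bound $\Ot(np^{1/3})$. Chen, Chen, Tan, and Yang \cite{CCTY26} recently improved it to $O(n+n^{9/10}p^{2/5})$. Both meet the optimal all-pairs bound at $p=n^{3/2}$.
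\item For error $+4$, Kavitha \cite{Kav17} proved the bound $\Ot(np^{2/7})$, which meets Chechik's all-pairs bound \cite{Che13} at $p=n^{7/5}$. It was improved in \cite{CCTY26} and again by Green-Maimon and Parter \cite{GP26}, but in both cases only for $p<n^{7/6}$.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{cll}
\toprule
\textbf{Error} & \textbf{Size} & \textbf{Citation}\\
\midrule
$0$ & $O(n+(np\log n)^{2/3})$ & \cite{GP26} (see also \cite{CE06,BW21,CCTY26})\\
\midrule
$+2$ & $O(np^{1/3})$ & \cite{KV15,AB16}\\
$+2$ & $O(n+n^{9/10}p^{2/5})$ & \cite{CCTY26}\\
$+2$ & $\Ot(n+n^{15/17}p^{7/17})$ & Theorem~\ref{thm:two}\\
\midrule
$+4$ & $O(np^{2/7})$ & \cite{Kav17,Bod22}\\
$+4$ & $O(n+n^{24/25}p^{8/25})$ for $p\le n^{7/6}$ & \cite{CCTY26}\\
$+4$ & $\Ot(n+n^{10/11}p^{4/11})$ & \cite{GP26}\\
$+4$ & $\Ot(n+n^{35/37}p^{12/37})$ & Theorem~\ref{thm:four}\\
\bottomrule
\end{tabular}
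\caption{\label{tab:prior}Upper bounds for $n$ nodes and $p$ demands. In the rows for $np^{1/3}$ and $np^{2/7}$, the second citation removed logarithmic factors from the first.}
\end{table}

\subsection{Hubs and Missing Edges}

The classical constructions start by taking every edge that has an endpoint of degree less than $d$. A shortest path that still misses many edges then has many neighbors, so a small random set of \emph{hubs} contains one of them. Routing the demand through that hub costs error $+2$. The expensive part is that each hub is given its own shortest path tree.

Bodwin and Vassilevska Williams \cite{BW21} showed that sources lying close together can share most of their trees. Chen et al.\ \cite{CCTY26}, whose work is the closest to ours, applied this to demands that meet a ball of growing radius. The gain depends on how many demands such a ball can be shown to meet, and an obstacle is that one path may have many of its missing edges in the same ball.

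We handle this obstacle in advance. We reroute the shortest paths, without error, so that each has only $\Ot(\sqrt{b/d})$ missing edges in a cluster of $b$ nodes. A path that misses many edges must then do so in many clusters. This lets us sample hubs a whole group at a time, with each group drawn from one cluster.

\subsection{Our Results}

We prove two new bounds for pairwise spanners.

\begin{theorem}\label{thm:two}
Every $n$-node graph with at most $p$ demands has a pairwise $+2$ spanner with $\Ot(n+n^{15/17}p^{7/17})$ edges.
\end{theorem}

\begin{theorem}\label{thm:four}
Every $n$-node graph with at most $p$ demands has a pairwise $+4$ spanner with $\Ot(n+n^{35/37}p^{12/37})$ edges.
\end{theorem}

Both are proved in Section~\ref{sec:main}. Write $p=n^a$. Theorem~\ref{thm:two} is polynomially better than the earlier bounds for $11/13<a<3/2$, and Theorem~\ref{thm:four} is for $15/16<a<7/5$. For example, at $p=n$ the exponent for $+2$ falls from $13/10$ to $22/17$. At $p=n^{7/6}$ the exponent for $+4$ falls from $4/3$ to $49/37$.

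These gains in the exponent are small. We prove no matching lower bound, so the optimal sizes remain open, and we do not improve the all-pairs bounds.

The rerouting step uses the following theorem, proved in Section~\ref{sec:missing}. It holds for all pairs at once, with no set of demands.

\begin{theorem}\label{thm:missing}
For every connected graph on $n\ge2$ nodes and every real $L\ge1$, there is a set $H$ of $O(n\log^2n+n^2L^{-2}\log^3n)$ edges such that $\miss_H(u,v)\le L$ for all nodes $u,v$.
\end{theorem}

\subsection{Other Related Work}

Subgraphs with few missing edges on every shortest path were introduced by Kogan and Parter \cite{KP22} under the name \emph{missing spanners}, as a step from hopsets to preservers. Theorem~\ref{thm:missing} goes the other way, from preservers to missing spanners. Its proof uses a leave-one-out argument of the kind familiar from random sampling in linear programming \cite{Cla95,GW01}.

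Handling small clusters exactly, by preserving the distances among a few of their nodes, comes from \cite{BW21}. Choosing those nodes at random appears in Hoppenworth's emulator construction \cite{Hop23}. Lower bounds for pairwise spanners are studied by Abboud and Bodwin \cite{AB16}.

Apart from the all-pairs spanners of \cite{ACIM99,Che13}, we use two results as black boxes. We write $B(v,r)$ for the set of nodes within distance $r$ of $v$ in $G$.

\begin{theorem}[Green-Maimon and Parter {\cite[Theorem 1.2]{GP26}}]\label{thm:gp}
There is a constant $c_0$ such that every $n$-node graph with at most $q$ demands has a distance preserver with at most $c_0\big(n+(nq\log n)^{2/3}\big)$ edges.
\end{theorem}

\begin{theorem}[Awerbuch and Peleg \cite{AP90}]\label{thm:cover}
For every $n$-node graph and integer $r\ge1$, there is a family of node sets, called clusters, with three properties. Every ball $B(v,r)$ is contained in a cluster. Every cluster induces a connected subgraph of radius $O(r\log n)$. Every node lies in $O(\log n)$ clusters.
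\end{theorem}

\section{Warmup: Independent Hubs Give the Classical Bounds}\label{sec:warmup}

We first rederive the bounds $\Ot(np^{1/3})$ and $\Ot(np^{2/7})$. Nothing in this section is new. Its purpose is to separate the step that we will improve from a completion step that we will reuse.

From now on $G$ is connected and $n\ge2$. This loses nothing: in each of our bounds the exponents of $n$ and $p$ sum to at least $1$, so components can be treated separately. We use two standard facts.
\begin{itemize}
\item[(F1)] A node is adjacent to at most three nodes of a shortest path. Hence $\ell$ nodes of degree at least $d$ on a shortest path have at least $\ell d/3$ neighbors in total.
\item[(F2)] Any family of at most $2n^2$ nonempty node sets, each of size at least $k$, has a hitting set of size $O((n/k)\log n)$.
\end{itemize}

\subsection{Completion Lemma and Proof of the Classical Bounds}

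\begin{definition}[Partial Spanners]
A set $H\subseteq E$ is a \textbf{$(d,M)$-partial spanner} if it contains every edge with an endpoint of degree less than $d$, and every demand $(u,v)$ satisfies
\[
\dist_H(u,v)\le\dist_G(u,v)+2\qquad\text{or}\qquad\miss_H(u,v)\le M.
\]
\end{definition}

The next lemma follows the approach of \cite{KV15,Che13,Kav17}.

\begin{lemma}[Completion Lemma]\label{lem:complete}
A $(d,M)$-partial spanner can be extended
\begin{enumerate}
\item to a pairwise $+2$ spanner, by adding at most $pM$ edges;
\item to a pairwise $+4$ spanner, by adding $\Ot\big(pt+n^2M/(td)^2\big)$ edges, for any integer $t\ge1$.
\end{enumerate}
\end{lemma}

To obtain a partial spanner, take the at most $nd$ edges with an endpoint of degree less than $d$, and fix a shortest path for each demand. By (F1) and (F2), some set of $\Ot(n/(Td))$ hubs contains a neighbor of every fixed path with more than $T$ missing edges. Adding a breadth-first search tree from each hub gives a $(d,T)$-partial spanner of size
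\begin{equation}\label{eq:classical}
\Ot\left(nd+\frac{n^2}{Td}\right).
\end{equation}
Take $T=n/d^2$. Part 1 of the lemma with $d=p^{1/3}$ gives $\Ot(np^{1/3})$ edges. Part 2 with $d=p^{2/7}$ and $t=nd/p$ gives $\Ot(np^{2/7})$ edges.

\subsection{Proof of Lemma~\ref{lem:complete}}

For each demand $(u,v)$ whose error exceeds $2$, fix a shortest path $\pi$ from $u$ to $v$ with at most $M$ missing edges. Adding all these missing edges proves part 1.

For part 2, add only the first $t$ and the last $t$ missing edges of each $\pi$. This completes every path with at most $2t$ missing edges. For each other path, let $X$ be the set of first endpoints of its first $t$ missing edges, and let $Y$ be the set of second endpoints of its last $t$ missing edges. All these nodes have degree at least $d$. By (F1) and (F2), there is a set $A$ of $\Ot(n/(td))$ nodes that contains a neighbor of every such $X$ and of every such $Y$.

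For each of these demands choose $x\in X$, $y\in Y$, and $a,b\in A$ with $xa,yb\in E$. Add these two edges, and give the demand the label $(a,b)$. The subpaths $\pi[u,x]$ and $\pi[y,v]$ are now present, and $x$ precedes $y$ on $\pi$.

For each label in use, take a demand with that label for which $\dist_G(x,y)$ is least. Denote its path and nodes by $\pi^*,x^*,y^*$, and add the at most $M$ missing edges of $\pi^*[x^*,y^*]$. Every demand with this label now has the route
\[
u\leadsto x\to a\to x^*\leadsto y^*\to b\to y\leadsto v.
\]
Its length is at most $\dist_G(u,x)+2+\dist_G(x,y)+2+\dist_G(y,v)=\dist_G(u,v)+4$. We added at most $p(2t+2)+|A|^2M$ edges. \qed

\section{Grouped Hubs Give Sparser Pairwise Spanners}\label{sec:main}

We now improve on \eqref{eq:classical}. The number of hubs will stay the same, but they will come in groups of about $\rho^{2/3}$ or more, each of diameter $\Ot(\rho)$. We pay for a tree only once per group.

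\subsection{Grouped Hub Lemma and Proof of Theorems~\ref{thm:two} and~\ref{thm:four}}

\begin{lemma}[Grouped Hub Lemma]\label{lem:grouped}
For all integers $d,\rho,T\ge1$, there is a $(d,T+2\rho)$-partial spanner of size
\begin{equation}\label{eq:grouped}
\Ot\left(nd+\frac{n^2}{Td\rho^{2/3}}+n\sqrt{\frac{p\rho}{Td}}\right).
\end{equation}
\end{lemma}

The proof is in the next subsection. We first deduce the two theorems. All parameters below are at least $1$, so rounding them up to integers changes only constant factors.

\paragraph{Error $+2$.}
If $p>n^{3/2}$, use the all-pairs $+2$ spanner with $\Ot(n^{3/2})$ edges \cite{ACIM99}. If $p<n^{2/7}$, increase $p$ to $n^{2/7}$, where the claimed bound is still $\Ot(n)$. In the remaining range, set
\[
d=n^{-2/17}p^{7/17},\qquad \rho=n^{9/17}p^{-6/17},\qquad T=\rho^{5/3}=n^{15/17}p^{-10/17}.
\]
Then
\[
Td\rho^{2/3}=\frac nd,\qquad \frac{p\rho}{Td}=d^2,\qquad pT=nd,\qquad \rho\le T.
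\]
The first two identities make \eqref{eq:grouped} equal to $\Ot(nd)$. By the last two relations, part 1 of Lemma~\ref{lem:complete} adds at most $p(T+2\rho)=O(nd)$ edges. Since $nd=n^{15/17}p^{7/17}$, this proves Theorem~\ref{thm:two}.

\paragraph{Error $+4$.}
If $p>n^{7/5}$, use the all-pairs $+4$ spanner with $\Ot(n^{7/5})$ edges \cite{Che13}. If $p<n^{1/6}$, increase $p$ to $n^{1/6}$. In the remaining range, set
\[
d=n^{-2/37}p^{12/37},\qquad t=n^{35/37}p^{-25/37},\qquad \rho=t^{3/5}=n^{21/37}p^{-15/37},\qquad T=n^{27/37}p^{-14/37}.
\]
Then
\[
Td\rho^{2/3}=\frac nd,\qquad \frac{p\rho}{Td}=d^2,\qquad pt=nd,\qquad \frac{n^2T}{(td)^2}=nd,\qquad \rho\le T.
\]
Again \eqref{eq:grouped} is $\Ot(nd)$. Part 2 of Lemma~\ref{lem:complete}, with $M=T+2\rho\le3T$, adds $\Ot(nd)$ edges. Since $nd=n^{35/37}p^{12/37}$, this proves Theorem~\ref{thm:four}.

\subsection{Proof of Lemma~\ref{lem:grouped}}

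Apply Theorem~\ref{thm:cover} with $r=\rho+1$. Let $R=O(\rho\log n)$ bound the radii of the clusters. For each node $v$, fix a cluster $C(v)\supseteq B(v,\rho+1)$. Note that $\sum_C|C|=O(n\log n)$. Call a cluster \emph{small} if $|C|\le d\rho^{4/3}$, and \emph{large} otherwise. For a large cluster, define
\[
L_C=\sqrt{|C|/d}>\rho^{2/3}.
\]

The first lemma spreads the missing edges of each demand over large clusters.

\begin{lemma}\label{lem:spread}
There are an integer $\kappa=O(\log n)$ and a set $H_0$ of $\Ot(nd)$ edges, containing every edge with an endpoint of degree less than $d$, with the following property. Each demand has a shortest path $\sigma$ on which all but at most $2\rho$ of the edges outside $H_0$ can be assigned to large clusters so that
\begin{enumerate}
\item each large cluster $C$ is assigned at most $\kappa L_C$ edges of $\sigma$, and
\item if an edge is assigned to $C$, then all neighbors of its endpoints lie in $C$.
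\end{enumerate}
\end{lemma}

\begin{proof}
Fix a shortest path for each demand. Declare each node a \emph{portal} independently with probability $\min\{1,10\ln n/\rho\}$. By a union bound and the Chernoff bound, there is an outcome in which every $\rho$ consecutive nodes of a fixed path include a portal, and every cluster $C$ contains $O((1+|C|/\rho)\log n)$ portals. Fix such an outcome.

The set $H_0$ consists of the edges with an endpoint of degree less than $d$, together with the following edges for each cluster.
\begin{itemize}
\item If $C$ is small, add a distance preserver in $G[C]$ for all pairs of portals in $C$. By Theorem~\ref{thm:gp}, its size is
\[
\Ot\Big(|C|+|C|^{2/3}\big(1+|C|/\rho\big)^{4/3}\Big)=\Ot\big(|C|+|C|^2\rho^{-4/3}\big)=\Ot(|C|d).
\]
\item If $C$ is large, add the edges given by Theorem~\ref{thm:missing} for $G[C]$ with $L=L_C$. There are $\Ot(|C|+|C|^2/L_C^2)=\Ot(|C|d)$ of them.
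\end{itemize}
Summing over clusters gives $|H_0|=\Ot(nd)$.

Consider the fixed path of a demand. If it has no portal, then it has fewer than $\rho$ edges and can serve as $\sigma$. Otherwise let $z_0$ be its first portal, and let $z_{i+1}$ be the last portal that lies at most $\rho$ steps after $z_i$. Consecutive portals are at most $\rho$ steps apart, so this sequence advances until it reaches the last portal $z_k$. The parts of the path before $z_0$ and after $z_k$ have at most $2\rho$ edges in total.

Associate the segment from $z_i$ to $z_{i+1}$ with the cluster $C(z_i)$. By the choice of $z_{i+1}$, we have $\dist_G(z_i,z_{i+2})>\rho$. If $j$ segments are associated with one cluster, then the first and last of them start at distance at least $\rho\lfloor(j-1)/2\rfloor$. This distance is at most $2R$, so $j\le\kappa$ for some $\kappa=O(\log n)$.

The segment from $z_i$ lies in $B(z_i,\rho)\subseteq C(z_i)$. Therefore every shortest $z_i$--$z_{i+1}$ path in $G[C(z_i)]$ is also shortest in $G$. Replace the segment by such a path with as few edges outside $H_0$ as possible. There are none if $C(z_i)$ is small, and at most $L_{C(z_i)}$ if it is large. Assign these edges to $C(z_i)$.

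The replacements do not change the length, so the result is a shortest path $\sigma$, and property 1 holds. Each new segment lies in $B(z_i,\rho)$, so its neighbors lie in $B(z_i,\rho+1)\subseteq C(z_i)$. This is property 2.
\end{proof}

Fix $H_0$ and the paths $\sigma$. Call a demand \emph{long} if its path has more than $T+2\rho$ edges outside $H_0$. Every other demand already meets the definition of a partial spanner. We next find hubs for the long demands.

\begin{lemma}\label{lem:groups}
There are node sets $S_1,\dots,S_g$, each contained in a cluster, such that the path of every long demand has a neighbor in some $S_j$, and
\[
g=\Ot\left(\frac{n}{Td\rho^{2/3}}\right),\qquad \sum_{j=1}^g|S_j|=\Ot\left(\frac{n}{Td}\right).
\]
\end{lemma}

\begin{proof}
For each large cluster let $\Lambda_C=\min\{T,\kappa L_C\}\ge1$. In one \emph{trial}, activate each large cluster $C$ independently with probability $\Lambda_C/T$. Each active cluster produces one group, which contains each node of $C$ independently with probability $1/(\Lambda_Cd)$.

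Fix a long demand. Its path $\sigma$ has more than $T$ assigned edges; mark exactly $T$ of them. Let $\ell_C$ be the number of marked edges assigned to $C$. Then $\ell_C\le\Lambda_C$ and $\sum_C\ell_C=T$. The first endpoints of these $\ell_C$ edges are distinct and have degree at least $d$. By (F1) and property 2 of Lemma~\ref{lem:spread}, at least $\ell_Cd/3$ nodes of $C$ are neighbors of $\sigma$. So $C$ produces a group containing a neighbor of $\sigma$ with probability at least
\[
\frac{\Lambda_C}{T}\left(1-\exp\left(-\frac{\ell_C}{3\Lambda_C}\right)\right)\ge\frac{\ell_C}{6T},
\]
where we used $1-e^{-x}\ge x/2$ for $x\in[0,1]$. The clusters act independently, so a trial misses $\sigma$ with probability at most $e^{-1/6}$.

Run $\lceil24\ln n\rceil$ independent trials. The probability that some long demand is missed by all of them is at most $n^2\cdot n^{-4}\le1/4$.

It remains to count. Since $L_C=|C|/(dL_C)\le|C|/(d\rho^{2/3})$, the expected number of groups in one trial is
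\[
\sum_{C\text{ large}}\frac{\Lambda_C}{T}\le\frac{\kappa}{Td\rho^{2/3}}\sum_C|C|=\Ot\left(\frac{n}{Td\rho^{2/3}}\right).
\]
Their expected total size is
\[
\sum_{C\text{ large}}\frac{\Lambda_C}{T}\cdot\frac{|C|}{\Lambda_Cd}=\Ot\left(\frac n{Td}\right).
\]
By Markov's inequality, each of the two totals over all trials exceeds four times its mean with probability at most $1/4$. Hence some outcome has all three required properties.
\end{proof}

The last ingredient lets the hubs of a group share a tree. It is due to Bodwin and Vassilevska Williams \cite{BW21}; we include a proof in Section~\ref{sec:nearby}.

\begin{lemma}[\cite{BW21}]\label{lem:nearby}
If $S\subseteq B(z,R)$ for some node $z$, and $Q\subseteq S\times V$, then $Q$ has a distance preserver with at most $2n+2\sqrt{nR|S||Q|}$ edges.
\end{lemma}

For each long demand $(u,v)$, choose a group $S_j$ and a hub $s\in S_j$ adjacent to its path. Put $(s,u)$ and $(s,v)$ into a set $Q_j$. Let $H$ be the union of $H_0$ and the preservers given by Lemma~\ref{lem:nearby} for $Q_1,\dots,Q_g$. Every long demand satisfies
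\[
\dist_H(u,v)\le\dist_G(u,s)+\dist_G(s,v)\le\dist_G(u,v)+2,
\]
so $H$ is a $(d,T+2\rho)$-partial spanner. We have $\sum_j|Q_j|\le2p$, and so the Cauchy--Schwarz inequality gives
\begin{align*}
|H|&\le|H_0|+2ng+2\sqrt{nR}\sum_j\sqrt{|S_j||Q_j|}\\
&\le|H_0|+2ng+2\sqrt{2nRp\sum\nolimits_j|S_j|}\\
&=\Ot\left(nd+\frac{n^2}{Td\rho^{2/3}}+n\sqrt{\frac{p\rho}{Td}}\right).
\end{align*}
This proves Lemma~\ref{lem:grouped}. \qed

\subsection{Preserving Distances from Nearby Sources}\label{sec:nearby}

We prove Lemma~\ref{lem:nearby}. Let $F$ be a breadth-first search tree from $z$, and let $J$ be inclusion-minimal among the distance preservers for $Q$ that contain $F$. Write $D$ for distance in $J$. Any two nodes of $S$ are at distance at most $2R$ in $J$. For each pair of $Q$, fix a shortest path in $J$, directed away from its source.

By minimality, each edge of $J\setminus F$ lies on every shortest path in $J$ of some pair of $Q$. Choose such a pair as the \emph{owner} of the edge, and direct the edge as its owner's path does. Suppose that $x\to v$ has an owner with source $s$. Then $x$ is the only neighbor of $v$ in $J$ with $D(s,x)=D(s,v)-1$, since a second such neighbor would give the owner a shortest path avoiding the edge.

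Call a directed edge $x'\to v$ \emph{slow for $s$} if $D(s,v)\le D(s,x')$. Let $k_v$ be the number of owned edges entering $v$. By the previous paragraph, their owners have distinct sources, and each of these edges is slow for the sources of the other $k_v-1$. Hence there are at least $\sum_vk_v(k_v-1)$ pairs $(s,e)$ in which $s\in S$ and $e$ is an owned edge that is slow for $s$.

On the other hand, consider the fixed path of $(s',v')\in Q$, of length $\ell$. Along it, $D(s,\cdot)$ increases in total by
\[
D(s,v')-D(s,s')\ge\ell-2D(s,s')\ge\ell-4R.
\]
Each step contributes at most $1$ and each slow step at most $0$. So at most $4R$ edges of this path are slow for $s$. It follows that $\sum_vk_v(k_v-1)\le4R|S||Q|$. By Cauchy--Schwarz,
\[
|J\setminus F|=\sum_vk_v\le n+\sqrt{n\sum\nolimits_vk_v(k_v-1)}\le n+2\sqrt{nR|S||Q|}.
\]
Adding the $n-1$ edges of $F$ finishes the proof. \qed

\section{Distance Preservers Give Subgraphs with Few Missing Edges}\label{sec:missing}

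It remains to prove Theorem~\ref{thm:missing}. We build $H$ greedily, using as a potential the number of pairs that still miss many edges.

\subsection{Halving Lemma and Proof of Theorem~\ref{thm:missing}}

For a real threshold $M$, let
\[
\Pi_M(H)=\{(u,v)\in V\times V:\miss_H(u,v)>M/2\}.
\]
This set can only shrink as edges are added to $H$.

\begin{lemma}[Halving Lemma]\label{lem:halving}
Let $1\le M\le n$, and suppose that $\miss_H(u,v)\le M$ for all $u,v$. Then one can add $O(n+n^2M^{-2}\log^2n)$ edges to $H$ to obtain a set $H'$ with $|\Pi_M(H')|\le|\Pi_M(H)|/2$.
\end{lemma}

To deduce the theorem, start with $H=\emptyset$ and $M=n$. While $M>L$, apply the lemma until $\Pi_M(H)$ is empty, and then replace $M$ by $M/2$. Each value of $M$ needs $O(\log n)$ applications, since $|\Pi_M(H)|\le n^2$. There are $O(\log n)$ values of $M$, and the terms $M^{-2}$ form a geometric series with sum $O(L^{-2})$. At the end every pair has $\miss_H(u,v)\le L$, and
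\[
|H|=O(n\log^2n+n^2L^{-2}\log^3n).
\]

\subsection{Proof of Lemma~\ref{lem:halving}}

Assume that $\Pi=\Pi_M(H)$ is nonempty. For each pair in $\Pi$, fix a shortest path with at most $M$ edges outside $H$. Let
\[
q=\left\lceil c\left(\frac nM+\frac{n^2\log^2n}{M^3}\right)\right\rceil,
\]
where the constant $c$ is large enough that
\begin{equation}\label{eq:q}
\frac{c_0\big(n+(nq\log n)^{2/3}\big)}{q}\le c_0\left(\frac Mc+\frac{M}{c^{1/3}}\right)\le\frac M4.
\end{equation}
Draw $q$ pairs $(u_i,v_i)$ from $\Pi$ independently and uniformly, and let $\pi_i$ be their fixed paths. Define
\[
U=H\cup\bigcup_{j=1}^q\pi_j,\qquad U_i=H\cup\bigcup_{j\ne i}\pi_j,\qquad m_i=\miss_{U_i}(u_i,v_i).
\]

We claim that $\sum_im_i\le qM/4$ for every outcome. Apply Theorem~\ref{thm:gp} to the graph $(V,U)$ and the sampled pairs. By \eqref{eq:q}, we obtain a preserver $J\subseteq U$ with at most $qM/4$ edges. Since $U$ contains $\pi_i$, the distance between $u_i$ and $v_i$ is the same in $U$ as in $G$. So $J$ contains a shortest $u_i$--$v_i$ path of $G$, and this path has at least $m_i$ edges in $U\setminus U_i$. An edge of $U\setminus U_i$ lies on $\pi_i$ and on no other sampled path. The sets $U\setminus U_i$ are therefore pairwise disjoint, and
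\[
\sum_{i=1}^qm_i\le|J|\le\frac{qM}4.
\]

By symmetry, $\mathbb E[m_q]\le M/4$, and Markov's inequality gives $\Pr[m_q>M/2]\le1/2$. The last pair is uniform in $\Pi$ and independent of $U_q$, and $\Pi_M(U_q)\subseteq\Pi$. Hence
\[
\mathbb E\left[\frac{|\Pi_M(U_q)|}{|\Pi|}\right]=\Pr[m_q>M/2]\le\frac12.
\]
Let $H'$ be a value of $U_q$ for which this ratio is at most $1/2$. It adds at most $(q-1)M=O(n+n^2M^{-2}\log^2n)$ edges to $H$. \qed

\end{document}
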